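\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,a4,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qg}{\mathbb{G}}
\newcommand{\qx}{\mathbb{X}}
\newcommand{\pag}{\mathscr{O}(\qg)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Markov semigroups and quantum spheres]{Invariant Markov semigroups for ergodic actions and a Bochner theorem for quantum spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generators of invariant quantum Markov semigroups are characterized for every ergodic action of a compact quantum group. The space need not be expected or embeddable. For spaces of rank one this leads to a L\'evy--Khintchine formula.

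A class of quantum spheres is then defined by conditions on the spectral subspaces. On each of them the spherical functions turn out to be continuous $q$-ultraspherical or Gegenbauer polynomials, and all invariant Markov semigroups are found explicitly. For every $N\ge3$ the class contains the classical sphere, the free sphere, and the quantum Euclidean sphere $S^{N-1}_q$, which is not expected. The spectral dimensions of the generators on $S^{N-1}_q$ fill the interval $[2(N-1),\infty]$.
\end{abstract}

\maketitle

\section*{Introduction}

The symmetries of a space limit the random motions that can take place on it. On the round sphere a complete list is possible: Bochner \cite{bochner} showed that a rotation invariant Markov semigroup is given by a diffusion constant and a jump measure on an interval. Liao's book \cite{liao} presents the theory for homogeneous spaces of Lie groups. On a noncommutative space, where there is no Riemannian metric to start from, such a list is also a way to find Laplace operators.

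Das, Franz and Wang \cite{dfw} followed this route for the \emph{expected} coideal *-subalgebras of a compact quantum group, that is, for those onto which there is a conditional expectation preserving the Haar state. They described the invariant Markov semigroups by generating functionals, and obtained a formula of Bochner's type for the classical, half-liberated and free spheres. Their method rests on the conditional expectation, and they asked for one that works without it. The restriction excludes, for instance, the quantum Euclidean spheres $S_q^{N-1}$ of \cite{frt}.

Some spaces outside this setting have been studied by other means. The central states on the free orthogonal quantum groups are known from De Commer, Freslon and Yamashita \cite{dfy}, and the central generators on $O_N^+$ from Cipriani, Franz and Kula \cite{cfk}. De Commer and Dzokou Talla \cite{dcdt} classified the representations of the quantum $SL(2,\mathbb{R})$ attached to a Podle\'s sphere, and Tanaka \cite{tanaka} used them to construct a generating functional on that sphere. These works contain the positivity results needed for $S^2_q$ and $S^3_q$. We know of none for $S_q^{N-1}$ with $N\ge5$, although the zonal spherical functions were computed by Sugitani \cite{sugitani}. Recently De Ro \cite{dero} attached a compact quantum hypergroup to every ergodic action and studied its coamenability, see also \cite{asv}.

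Here we first characterize the invariant generators for an arbitrary ergodic action (Theorem \ref{thm-gen}). In particular, the Schoenberg correspondence of \cite{dfw} holds for every coideal *-subalgebra (Corollary \ref{cor-coideal}).

Our main result, Theorem \ref{thm-main}, makes this explicit for all \emph{quantum spheres} in the sense of Definition \ref{def-sphere}. The invariant generators on such a space are exactly the operators with eigenvalues
\[
\lambda_n=-b\,\phi_n'(1)+\int_{[-1,1)}\frac{\phi_n(x)-1}{1-x}\,{\rm d}\nu(x),\qquad n=0,1,\ldots,
\]
where $b\ge0$ and $\nu$ is a finite positive measure. The $\phi_n$ are forced to be Gegenbauer polynomials, or continuous $q$-ultraspherical polynomials whose parameters $(\beta,Q)$ are fixed by two quantum dimensions. We find $(\beta,Q)=(q^{N-2},q^2)$ for $S_q^{N-1}$, and $(\beta,Q)=(q,-q)$ with $q+q^{-1}=N$ for the free sphere. In these cases the measure of orthogonality lives on a closed subinterval of $(-1,1)$. The difficulty is to prove complete positivity on the rest of $[-1,1]$, the ``complementary series'', without which all generators would be bounded.

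The formula has consequences for the spectral dimension. On $S_q^{N-1}$, $0<q<1$, the eigenvalues of an invariant generator grow at most linearly. The smallest possible spectral dimension is $2(N-1)$, twice the classical value, and it is attained by the Laplace operator.

The paper is organized as follows. Section \ref{sec-prelim} fixes the setting and recalls the polynomials that we need.

In Section \ref{sec-markov} we test complete positivity on a family of finite-dimensional C$^*$-algebras and deduce the general characterization.

Section \ref{sec-rank} treats spaces of rank one. Their generators are given by a L\'evy--Khintchine formula over a compact set $\Sigma\subseteq[-1,1]$.

In Section \ref{sec-spheres} we prove that $\Sigma=[-1,1]$ for every quantum sphere, and then discuss examples and spectral dimensions. The use of raising and lowering operators there is modelled on the work of Nomura \cite{nomura} and Curtin \cite{curtin} on $2$-homogeneous bipartite distance-regular graphs.

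We have not computed $\Sigma$ for all spaces of rank one. The complex and quaternionic quantum projective spaces are the natural next cases.

\subsection*{Conventions:}
Tensor products are algebraic, and inner products are linear in the second variable. For subspaces $V,W$ of an algebra, $VW$ is the span of the products. We put $0^0=1$, $(a;Q)_n=\prod_{j=0}^{n-1}(1-aQ^j)$ and $[s]=(q^{-s}-q^s)/(q^{-1}-q)$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Quantum homogeneous spaces}

Let $\qg$ be a compact quantum group with Hopf *-algebra $(\pag,\Delta,\varepsilon)$. A \emph{quantum homogeneous space} $\qx$ is an ergodic right action of $\qg$ on a unital C$^*$-algebra. We denote its algebraic core by $B$ and the coaction by $\alpha:B\to B\otimes\pag$. We use the following facts from \cite{boca,decommer}.
\begin{itemize}
\item $B$ is the direct sum of its isotypic components. They are finite-dimensional, and the trivial one is $\mathbb{C}1$.
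\item The projection $h$ onto $\mathbb{C}1$ is a faithful invariant state. The isotypic components are orthogonal for $\langle y,z\rangle=h(y^*z)$.
\item $B$ acts boundedly on its Hilbert space completion $H$, and $h$ is faithful on the norm closure $C(\qx)$ of $B$ in this representation.
\end{itemize}

Let $V\subseteq B$ be a finite-dimensional subcomodule with orthonormal basis $e_1,\ldots,e_r$, and write $\alpha(e_k)=\sum_ie_i\otimes u_{ik}$. The matrix $u$ is unitary because $h$ is invariant. Hence $\sum_ie_ie_i^*$ is fixed by $\alpha$, so that
\begin{equation}\label{eq-dV}
\sum_i e_ie_i^*=d_V1\qquad\text{for some }d_V>0.
\end{equation}
It follows that every *-representation of $B$ on a pre-Hilbert space is bounded, and that $B$ has an enveloping C$^*$-algebra $C^u(\qx)$.

\subsection{Invariant Markov semigroups}

A linear map $T:B\to B$ is \emph{invariant} if $\alpha\circ T=(T\otimes\id)\circ\alpha$. It then preserves each isotypic component, and $h\circ T=h$ if $T(1)=1$. We call $T$ a \emph{Markov operator} if it extends to a unital completely positive map on $C(\qx)$.

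An \emph{invariant Markov semigroup} is a pointwise continuous semigroup $(T_t)_{t\ge0}$ of invariant Markov operators with $T_0=\id$. As the isotypic components are finite-dimensional, $T_t=e^{tL}$ for a unique invariant map $L:B\to B$, its \emph{generator}.

\subsection{Continuous $q$-ultraspherical polynomials}

For $\gamma,Q\in(-1,1)$, the monic continuous $q$-ultraspherical polynomials, or \emph{Rogers polynomials}, with parameters $(\gamma,Q)$ are given by $p_0=1$, $p_1=t$ and
\begin{equation}\label{eq-rogers}
tp_k=p_{k+1}+\frac{(1-Q^k)(1-\gamma^2Q^{k-1})}{4(1-\gamma Q^{k-1})(1-\gamma Q^k)}\,p_{k-1},\qquad k\ge1.
\end{equation}
With $t=\cos\theta$, they are orthogonal on $0\le\theta\le\pi$ for the weight
\begin{equation}\label{eq-weight}
w_\gamma(\theta)=\prod_{j\ge0}\left|\frac{1-Q^je^{2i\theta}}{1-\gamma Q^je^{2i\theta}}\right|^2,
\end{equation}
see \cite[Section 7.4]{gr}. Negative $Q$ is allowed, since the orthogonality relations are analytic in $Q$. The limit $Q\uparrow1$ with $\gamma=Q^\ell$, $\ell>0$, gives the monic \emph{Gegenbauer polynomials} of index $\ell$. These are orthogonal for $(1-t^2)^{\ell-1/2}\,{\rm d}t$ on $[-1,1]$.

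\section{Markov semigroups on quantum homogeneous spaces}\label{sec-markov}

\subsection{Invariant Markov operators}

For $V$, $(e_i)$ and $u$ as above, put
\[
\cA_V=\Big\{M\in M_r(B):\ \alpha(M_{ik})=\sum_{j,l}M_{jl}\otimes u_{ji}^*u_{lk}\ \text{ for all }i,k\Big\}.
\]
This is a unital *-algebra because $u$ is unitary. Its elements correspond to the comodule maps $e_i^*\otimes e_k\mapsto M_{ik}$ from $\{y^*:y\in V\}\otimes V$ to $B$. So $\cA_V$ is a finite-dimensional C$^*$-subalgebra of $M_r(C(\qx))$. It contains the positive matrix $[e_i^*e_k]$. An invariant map $T$, applied entrywise, induces a map $T_V$ on $\cA_V$.

These are endomorphism algebras in the module category of \cite{dcy}, and testing positivity on them is analogous to the definition of multipliers in \cite{pv}. We also use the sesquilinear form
\[
\langle y\otimes\xi,z\otimes\xi'\rangle_T=\langle\xi,T(y^*z)\xi'\rangle\qquad\text{on }\cV=B\otimes H.
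\]

\begin{lemma}\label{lem-cp}
For an invariant map $T$ with $T(1)=1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is a Markov operator.
\item[(b)] $T_V$ is positive for every $V$.
\item[(c)] The form $\langle\cdot,\cdot\rangle_T$ is positive semidefinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Every vector of $\cV$ has the form $\sum_ie_i\otimes\xi_i$ for some $V$, and (b) gives $[T(e_i^*e_k)]\ge0$. So (b) implies (c).

Assume (c). Left multiplication on the first leg defines a *-representation of $B$ on the quotient of $\cV$ by the null vectors. It is bounded by \eqref{eq-dV}, and $T$ is its compression by the isometry $\xi\mapsto1\otimes\xi$. So $T$ extends to a unital completely positive map $C^u(\qx)\to C(\qx)$. If $y$ lies in the kernel of the canonical map $C^u(\qx)\to C(\qx)$, then $h(T(y^*y))=h(y^*y)=0$. Faithfulness of $h$ gives $T(y)^*T(y)\le T(y^*y)=0$. Thus the extension factors through $C(\qx)$.
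\end{proof}

Condition (b) involves only $B$, so our choice of the reduced completion does not matter.

\subsection{Generators}

\begin{theorem}\label{thm-gen}
Let $\qx$ be any quantum homogeneous space. Let $L:B\to B$ be invariant, with $L(1)=0$ and $L(y^*)=L(y)^*$ for all $y$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L$ generates an invariant Markov semigroup.
\item[(ii)] $L$ is a pointwise limit of maps $s(T-\id)$, with $s\ge0$ and $T$ an invariant Markov operator.
\item[(iii)] $\sum_{i,k}z_i^*L(y_i^*y_k)z_k\ge0$ in $C(\qx)$ for all finite families $y_i,z_i\in B$ with $\sum_iy_iz_i=0$.
\item[(iv)] $N^*L_V(M^*M)N\ge0$ for every $V$ and all $M,N\in\cA_V$ with $MN=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) implies (ii), since $L=\lim_{t\downarrow0}(T_t-\id)/t$. Condition (iii) holds for $T-\id$, because the identity contributes $0$, and it passes to limits. So (ii) implies (iii).

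Assume (iii), and let $MN=0$. For $\xi\in B^r\subseteq H^r$ put $z=N\xi\in B^r$. Then $\sum_kM_{jk}z_k=0$ for each $j$, and therefore
\[
\langle\xi,N^*L_V(M^*M)N\xi\rangle=\sum_jh\Big(\sum_{i,k}z_i^*L(M_{ji}^*M_{jk})z_k\Big)\ge0.
\]
This gives (iv).

The last step is the finite-dimensional case of a theorem of Evans and Hanche-Olsen \cite{eho}. Assume (iv). Let $s>0$ and let $Y=Y^*\in\cA_V$ satisfy $Y-sL_V(Y)\ge0$. Let $\lambda$ be the least eigenvalue of $Y$ and $P$ its spectral projection. Taking $M=(Y-\lambda)^{1/2}$ and $N=P$ gives $PL_V(Y)P\ge0$. Hence $\lambda P\ge P(Y-sL_V(Y))P\ge0$, and so $Y\ge0$. Thus $(\id-sL_V)^{-1}$ is positive for small $s$, and so is $e^{tL_V}=\lim_n(\id-tL_V/n)^{-n}$. Lemma \ref{lem-cp} now gives (i).
\end{proof}

\subsection{Coideal *-subalgebras}

\begin{corollary}\label{cor-coideal}
Let $B\subseteq\pag$ be a unital *-subalgebra with $\Delta(B)\subseteq B\otimes\pag$. The formulas $\psi=\varepsilon\circ L$ and $L=(\psi\otimes\id)\circ\Delta$ give a one-to-one correspondence between the generators of invariant Markov semigroups on $B$ and the hermitian functionals $\psi$ on $B$ such that
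\[
(\psi\otimes\id)\Delta(B)\subseteq B,\qquad\psi(1)=0,\qquad\psi(y^*y)\ge0\ \text{ for }y\in B\cap\ker\varepsilon.
\]
\end{corollary}

\begin{proof}
By the counit property and coassociativity, the formulas identify invariant maps with functionals satisfying the first condition.

If $T$ is an invariant Markov operator, then $[T(e_i^*e_k)]=N^*N$ for some $N\in\cA_V\subseteq M_r(B)$. Applying $\varepsilon$ shows that $\varepsilon\circ T$ is a state on $B$. Differentiating $\varepsilon\circ T_t$ at $t=0$ gives the conditions on $\psi$.

Conversely, let $\psi$ be as stated and let $\sum_ky_kz_k=0$. The element $w=\sum_k\Delta(y_k)(1\otimes z_k)$ is killed by $\varepsilon\otimes\id$, so it lies in $(B\cap\ker\varepsilon)\otimes\pag$. Hence
\[
\sum_{i,k}z_i^*L(y_i^*y_k)z_k=(\psi\otimes\id)(w^*w)\ge0
\]
in the reduced C$^*$-algebra of $\qg$, which contains $C(\qx)$. Theorem \ref{thm-gen} applies.
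\end{proof}

If $B$ comes from an idempotent state $\Phi$, the first condition reads $(\psi\otimes\Phi)\circ\Delta=\psi$. We then recover the correspondence of \cite[Section 6]{dfw} between semigroups and generating functionals on $B$.

\section{Spaces of rank one}\label{sec-rank}

\begin{definition}
We say that $\qx$ has \emph{rank one} if $B=\bigoplus_{n\ge0}B_n$ with pairwise inequivalent irreducible subcomodules $B_n=B_n^*$, where $B_0=\mathbb{C}1$ and
\[
B_{n+1}\subseteq B_nB_1\subseteq B_{n-1}+B_n+B_{n+1}\qquad(B_{-1}=0).
\]
\end{definition}

We assume this from now on. Let $E_n$ be the projection onto $B_n$, let $(e_i^n)_i$ be an orthonormal basis of $B_n$, and put $d_n=d_{B_n}$. By Schur's lemma, the invariant maps are the maps $\sum_n\lambda_nE_n$ with $\lambda_n\in\mathbb{C}$.

\subsection{Spherical polynomials}

\begin{lemma}\label{lem-qdim}
The number $d_n$ is the quantum dimension of $B_n$.
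\end{lemma}

\begin{proof}
We drop the index $n$. The matrix $\rho=[h(e_ie_k^*)]$ has trace $d$, and it is the Gram matrix of the basis $(e_i^*)$ of $B_n$. So the vectors $f_k=\sum_ie_i^*(\rho^{-1/2})_{ik}$ form another orthonormal basis, and $\rho^{1/2}\bar u\rho^{-1/2}$ is unitary. Moreover $d=h(\sum_kf_kf_k^*)=\operatorname{Tr}\rho^{-1}$. These properties of $\rho$ define the quantum dimension as $\operatorname{Tr}\rho$.
\end{proof}

We give $\cV=B\otimes H$ the tensor product inner product. It is the orthogonal algebraic sum of the Hilbert spaces $\cV_n=B_n\otimes H$. Define
\[
A_n(y\otimes\xi)=\sum_iye_i^n\otimes(e_i^n)^*\xi,\qquad J=A_1/d_1.
\]
The span of the $A_n$ plays the role of the hypergroup algebra of \cite{dero}. Since $B_n^*=B_n$, we have $E_n(y)=\sum_ih(ye_i^n)(e_i^n)^*$, and therefore
\begin{equation}\label{eq-An}
\langle y\otimes\xi,A_n(z\otimes\xi')\rangle=\langle\xi,E_n(y^*z)\xi'\rangle.
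\end{equation}
In particular $A_n$ is symmetric.

The multiplication $\pi_n:B_n\otimes B_1\to B$ is a map of unitary comodules. Hence $\pi_n\pi_n^*=\sum_jp_n^jE_j$ with $p_n^j\ge0$, and $p_n^j>0$ exactly when $B_j\subseteq B_nB_1$. Put $c_0=0$ and
\begin{equation}\label{eq-ac}
a_n=\frac{p_n^{n+1}d_{n+1}}{d_1d_n}>0,\qquad c_n=\frac{p_n^{n-1}d_{n-1}}{d_1d_n}\quad(n\ge1),
\end{equation}
where the first formula is also used for $n=0$ and gives $a_0=1$. The \emph{spherical polynomials} of $\qx$ are defined by $\phi_0=1$ and
\begin{equation}\label{eq-rec}
x\phi_n=a_n\phi_{n+1}+(1-a_n-c_n)\phi_n+c_n\phi_{n-1}.
\end{equation}
Thus $\deg\phi_n=n$, $\phi_1=x$ and $\phi_n(1)=1$. Let $\mu$ be the linear functional on $\mathbb{C}[x]$ with $\mu(\phi_n)=\delta_{n0}$. We fix a vector $\Omega=1\otimes\xi\in\cV_0$ of norm one.

\begin{proposition}\label{prop-poly}
We have $1-a_n-c_n=p_n^n/d_1\ge0$ and $A_n=d_n\phi_n(J)$. Furthermore
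\begin{equation}\label{eq-orth}
\mu(\phi_n\phi_k)=\delta_{nk}/d_n,\qquad d_na_n=d_{n+1}c_{n+1}.
\end{equation}
In particular $c_1=1/d_1$, and $c_n>0$ for $n\ge1$.
\end{proposition}

\begin{proof}
A tensor $\sum_sv_s\otimes v_s^*\in B\otimes B$ depends only on the operator $\sum_sv_s\langle v_s,\cdot\,\rangle$. So the formula for $\pi_n\pi_n^*$ says that
\[
\sum_{i,k}e_i^ne_k^1\otimes(e_i^ne_k^1)^*=\sum_jp_n^j\sum_le_l^j\otimes(e_l^j)^*.
\]
This gives $A_1A_n=\sum_jp_n^jA_j$. Multiplying the two legs gives $d_1d_n=\sum_jp_n^jd_j$. The first two claims follow.

By \eqref{eq-dV}, the vector $A_n\Omega\in\cV_n$ has squared norm $d_n$. Hence $\mu(p)=\langle\Omega,p(J)\Omega\rangle$, and the first formula in \eqref{eq-orth} holds. The second follows by computing $\mu(x\phi_n\phi_{n+1})$ in two ways.
\end{proof}

For $\zeta,\eta\in\cV$ we define a polynomial by
\[
F_{\zeta,\eta}=\sum_n\langle\zeta,A_n\eta\rangle\,\phi_n.
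\]
The sum is finite by \eqref{eq-An}. To an invariant map $T=\sum_n\lambda_nE_n$ we associate the functional $\widehat T$ on $\mathbb{C}[x]$ with $\widehat T(\phi_n)=\lambda_n$.

\begin{lemma}\label{lem-F}
For $\zeta,\eta\in\cV$ and $p,r\in\mathbb{C}[x]$ we have
\[
\langle\zeta,\eta\rangle_T=\widehat T(F_{\zeta,\eta}),\qquad
\langle\zeta,p(J)\eta\rangle=\mu(pF_{\zeta,\eta}),\qquad
F_{p(J)\zeta,r(J)\eta}=\bar p\,r\,F_{\zeta,\eta}.
\]
\end{lemma}

\begin{proof}
The first formula is \eqref{eq-An}. For $p=\phi_n$, both sides of the second equal $\langle\zeta,A_n\eta\rangle/d_n$. By \eqref{eq-orth} the second formula determines $F_{\zeta,\eta}$. Since $J$ is symmetric, the third follows.
\end{proof}

\subsection{A L\'evy--Khintchine formula}

For real $x$ put $S_x=\sum_n\phi_n(x)E_n$. By Lemmas \ref{lem-cp} and \ref{lem-F},
\begin{equation}\label{eq-Sigma}
\Sigma:=\{x:S_x\text{ is a Markov operator}\}=\{x:F_{\zeta,\zeta}(x)\ge0\text{ for all }\zeta\in\cV\}.
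\end{equation}
This set is closed and contains $1$. Markov operators are contractions, so $|\phi_n|\le1$ on $\Sigma$. In particular $\Sigma\subseteq[-1,1]$.

\begin{theorem}\label{thm-rank}
Let $\qx$ have rank one.
\begin{enumerate}
\item[(a)] The invariant Markov operators are the maps $\sum_n\lambda_nE_n$ with $\lambda_n=\int\phi_n\,{\rm d}\sigma$, where $\sigma$ is a probability measure on $\Sigma$.
\item[(b)] The generators of invariant Markov semigroups are the maps $\sum_n\lambda_nE_n$ with
\[
\lambda_n=-b\,\phi_n'(1)+\int_{\Sigma\setminus\{1\}}\frac{\phi_n(x)-1}{1-x}\,{\rm d}\nu(x).
\]
Here $\nu$ is a finite positive measure and $b\ge0$, with $b=0$ if $1$ is isolated in $\Sigma$. The pair $(b,\nu)$ is unique.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Such maps are Markov operators by Lemma \ref{lem-cp} and \eqref{eq-Sigma}. Conversely, let $T$ be an invariant Markov operator. Lemma \ref{lem-F} gives
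\[
\widehat T(\bar ppF_{\zeta,\zeta})\ge0\qquad\text{for all $p$ and $\zeta$.}
\]
As $F_{\Omega,\Omega}=1$, the functional $\widehat T$ is positive. By \eqref{eq-rec}, $x^k$ is a convex combination of the $\phi_n$, so $|\widehat T(x^k)|\le1$. Hence $\widehat T$ is given by a probability measure $\sigma$ on $[-1,1]$. By the Weierstrass theorem, the displayed inequality forces $F_{\zeta,\zeta}\ge0$ on the support of $\sigma$. So the support lies in $\Sigma$.

(b) Let $\Sigma'$ be the closure of $\Sigma\setminus\{1\}$, and put $g_n=(\phi_n-1)/(1-x)$. This is a polynomial with $g_n(1)=-\phi_n'(1)$. The formula says that $\lambda_n=\int g_n\,{\rm d}\tilde\nu$ for the measure $\tilde\nu=b\delta_1+\nu$ on $\Sigma'$. Uniqueness holds because the $g_n$ span $\mathbb{C}[x]$.

Given a generator $L$, let $\sigma_t$ be the measure of $e^{tL}$. Then $\nu_t=t^{-1}(1-x)\sigma_t$ is a measure on $\Sigma'$ with $\int g_n\,{\rm d}\nu_t=(e^{t\lambda_n}-1)/t$. Since $g_1=-1$, the masses stay bounded as $t\downarrow0$. Any weak cluster point serves as $\tilde\nu$.

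Conversely, every finite positive measure on $\Sigma'$ is a weak limit of finitely supported measures on $\Sigma\setminus\{1\}$. The measure $\delta_x$ corresponds to the map $(S_x-\id)/(1-x)$. So condition (ii) of Theorem \ref{thm-gen} holds.
\end{proof}

\begin{remark}\label{rem-supp}
Part (a), applied to $E_0$, shows that $\mu$ is a measure with support in $\Sigma$. For $\Sigma=[-1,1]$, part (b) is the formula of \cite[Theorem 7.5]{dfw}, which follows \cite[Proposition 10.1]{cfk}. The denominator is printed as $x-1$ in \cite{dfw}; the sign above is the one that gives $\lambda_n\le0$.
\end{remark}

\section{Markov semigroups on quantum spheres}\label{sec-spheres}

\begin{definition}\label{def-sphere}
A \emph{quantum sphere} is a quantum homogeneous space of rank one such that, for all $n\ge1$:
\begin{enumerate}
\item[(S1)] $B_nB_1\subseteq B_{n-1}+B_{n+1}$;
\item[(S2)] the comodule $B_2$ occurs at most once in $B_n\otimes B_n$;
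\item[(S3)] $d_1>2$.
\end{enumerate}
\end{definition}

Rank one forces $\dim B_1\ge2$, and $d_1\ge\dim B_1$ by Lemma \ref{lem-qdim}. So (S3) only excludes the ``circles'', for which $d_1=\dim B_1=2$. By (S1) we have $a_n+c_n=1$, and $\phi_n$ has the parity of $n$. Hence \eqref{eq-orth} gives
\begin{equation}\label{eq-dc}
c_{n+1}=d_n(1-c_n)/d_{n+1},
\end{equation}
and the quantum dimensions determine the spherical polynomials.

\begin{theorem}\label{thm-main}
Let $\qx$ be a quantum sphere.
\begin{enumerate}
\item[(a)] One of the following two cases holds, and the case and its parameters are determined by $d_1$ and $d_2$.

\emph{Rogers case.} There are $\beta\in(0,1)$ and $Q\in(-1,1)$ with
\begin{equation}\label{eq-cn}
c_n=\frac{\beta(1-Q^n)}{(1+\beta)(1-\beta Q^n)},\qquad
a_n=\frac{1-\beta^2Q^n}{(1+\beta)(1-\beta Q^n)}.
\end{equation}
Then $\phi_n(x)$ is a multiple of the Rogers polynomial with parameters $(\beta,Q)$ in the variable $t=x/x_0$, where $x_0=2\sqrt\beta/(1+\beta)<1$.

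\emph{Gegenbauer case.} There is $\ell>0$ with $c_n=n/(2n+2\ell)$. Then $\phi_n$ is a multiple of the Gegenbauer polynomial of index $\ell$.
\item[(b)] $\Sigma=[-1,1]$.
\item[(c)] The invariant Markov semigroups on $\qx$ correspond bijectively to the pairs $(b,\nu)$ of a number $b\ge0$ and a finite positive measure on $[-1,1)$. The generator acts on $B_n$ as the scalar
\[
\lambda_n=-b\,\phi_n'(1)+\int_{[-1,1)}\frac{\phi_n(x)-1}{1-x}\,{\rm d}\nu(x).
\]
\end{enumerate}
\end{theorem}

Part (c) follows from (b) and Theorem \ref{thm-rank}. We prove (a) and (b) in the next three subsections.

\subsection{Raising and lowering operators}

By (S1) we can write $J=R+R^*$, where $R$ maps $\cV_n$ into $\cV_{n+1}$. On $\cV_0$ we have $R^*=0$ and $R^*R=c_1$.

\begin{lemma}\label{lem-line}
Let $n\ge1$. On $\cV_n$, the operators $RR^*$ and $R^*R$ have finite spectrum and satisfy a relation $s_1RR^*+s_2R^*R=s_3$ with real coefficients and $(s_1,s_2)\ne(0,0)$. The line $s_1X+s_2Y=s_3$ contains the three points
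\[
(a_{n-1}c_n,\ a_nc_{n+1}),\qquad(c_1c_n,\ c_1a_n),\qquad(c_{n-1}a_n,\ c_na_{n+1}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq-An}, the operator $R:\cV_n\to\cV_{n+1}$ is the matrix with entries $d_1^{-1}E_1((e_i^{n+1})^*e_k^n)\in B_1$. As $E_1$ is invariant, $RR^*$ and $R^*R$ belong to the finite-dimensional C$^*$-algebra $\cA_{B_n}$. Their entries lie in $B_1B_1=B_0+B_2$. Elements of $\cA_{B_n}$ with such entries are comodule maps $B_n\otimes B_n\to B_0\oplus B_2$. By (S2) they form a space of dimension at most two. So the self-adjoint operators $1$, $RR^*$ and $R^*R$ are linearly dependent, which is the relation.

The line contains $(\|R^*\zeta\|^2,\|R\zeta\|^2)$ for every unit vector $\zeta\in\cV_n$. We choose three such vectors.

\emph{First point.} The vectors $\Omega_n=\phi_n(J)\Omega\in\cV_n$ are non-zero. By \eqref{eq-rec}, $R\Omega_n=a_n\Omega_{n+1}$ and $R^*\Omega_n=c_n\Omega_{n-1}$. This gives the first point.

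\emph{Second point.} Let $\zeta=y\otimes1$, where $y\in B_n$ is a unit vector and $1\in H$ is the cyclic vector. For $k=n\pm1$, the component of $J\zeta$ in $\cV_k$ is $d_1^{-1}\sum_ie_i^k\otimes E_1((e_i^k)^*y)$. Its squared norm is
\[
d_1^{-2}\sum_{i,j}|\langle e_i^ke_j^1,y\rangle|^2=d_1^{-2}\|\pi_k^*y\|^2=d_1^{-2}p_k^n.
\]
By \eqref{eq-ac} and \eqref{eq-orth}, $p_{n-1}^n=d_1c_n$ and $p_{n+1}^n=d_1a_n$. This gives the second point.

\emph{Third point.} Take $\zeta\in\cV_1$ as in the previous step, and put $\eta=\zeta-d_1RR^*\zeta$. Then $R^*\eta=0$, and $\eta\ne0$ because $\langle\zeta,\eta\rangle=1-c_1$. Define $\kappa:\cV\to H$ by $\kappa(y\otimes\xi)=y\xi$. On $\cV_1$ we have $R^*=d_1^{-1}\,1\otimes\kappa(\cdot)$ by \eqref{eq-An}, so $\kappa(\eta)=0$. Hence, for every $\zeta'\in\cV$,
\[
F_{\zeta',\eta}(1)=\langle\zeta',\eta\rangle_{\id}=\langle\kappa(\zeta'),\kappa(\eta)\rangle=0.
\]
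For $k\ge1$ define a polynomial $r_k$ of degree $k-1$ by
\[
(1-x^2)r_k=\phi_{k-1}-\phi_{k+1},
\]
and put $r_0=0$. If $\zeta'\in\cV_k$, then $F_{\zeta',\eta}$ is a combination of $\phi_{k-1}$ and $\phi_{k+1}$, by \eqref{eq-An} and (S1). It vanishes at $1$, so it is a multiple of $(1-x^2)r_k$. In particular $F_{\eta,\eta}$ is a multiple of $1-x^2$, and it is non-zero because $\mu(F_{\eta,\eta})=\|\eta\|^2$.

By \eqref{eq-orth}, $\mu((1-x^2)r_kr_n)$ vanishes for $k\ne n$, and it does not vanish for $k=n\ge1$. Lemma \ref{lem-F} now shows that $\eta_n=r_n(J)\eta$ is orthogonal to $\cV_k$ for $k\ne n$, and that $\eta_n\neq0$. So $\eta_n$ is a non-zero vector of $\cV_n$. Finally, \eqref{eq-rec} gives
\[
x\phi_{n-1}-\phi_n=c_{n-1}(1-x^2)r_{n-1},\qquad\phi_n-x\phi_{n+1}=a_{n+1}(1-x^2)r_{n+1}.
\]
Adding these, we get $xr_n=c_{n-1}r_{n-1}+a_{n+1}r_{n+1}$. Hence $R\eta_n=a_{n+1}\eta_{n+1}$ and $R^*\eta_n=c_{n-1}\eta_{n-1}$. This gives the third point.
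\end{proof}

\subsection{The spherical polynomials}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
Put $K=(c_2-2c_1)/(c_1a_2)$, which depends only on $d_1$ and $d_2$. We claim that
\begin{equation}\label{eq-moebius}
c_{n+1}(1+Kc_n)=c_1+(1+K)c_n,\qquad n\ge0.
\end{equation}
For $n=0,1$ this follows from the definitions. Let $n\ge2$ and assume it for $n-1$. That case can be rewritten as
\begin{equation}\label{eq-aux}
a_{n-1}-c_1=a_n(1+Kc_{n-1}).
\end{equation}
The three points of Lemma \ref{lem-line} are collinear, which means that
\[
c_n(c_{n+1}-c_n)(a_{n-1}-c_1)-a_n(c_n-c_{n-1})(c_{n+1}-c_1)=0.
\]
Insert \eqref{eq-aux}, divide by $a_n$, and use $c_n(1+Kc_{n-1})=c_1+(1+K)c_{n-1}$. The result is
\[
c_{n-1}\big(c_{n+1}(1+Kc_n)-c_1-(1+K)c_n\big)=0.
\]
As $c_{n-1}>0$, the claim follows.

Next we show that $K\le-4c_1$. If $K\ge0$, then $c_{n+1}-c_n=c_1+Kc_na_{n+1}\ge c_1$ for all $n$, which is impossible. Suppose that $-4c_1<K<0$. The M\"obius map
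\[
c\mapsto\frac{c_1+(1+K)c}{1+Kc}
\]
has determinant $1+Ka_1>1-4c_1a_1\ge0$. Its fixed points satisfy $c(1-c)=-c_1/K>1/4$, so they are not real. The map is therefore conjugate to a rotation of the real projective line, and the orbit $(c_n)$ of $0$ is periodic or dense. Both contradict $0<c_n<1$ for $n\ge1$.

So there is a unique $\beta\in(0,1]$ with $K=-c_1(1+\beta)^2/\beta$. Assume first that $\beta<1$. As $Q$ increases from $-1/\beta$ to $1$, the expression for $c_1$ in \eqref{eq-cn} decreases from $1/2$ to $0$. By (S3) it takes the correct value for exactly one $Q\in(-1/\beta,1)$. Then
\[
K=-\frac{(1+\beta)(1-Q)}{1-\beta Q},\qquad
\frac{(1-\beta)(1+Q)}{1-\beta Q}=2+K=\frac{c_2(1-2c_1)}{c_1a_2}>0,
\]
so $Q>-1$. If $c_n$ is given by \eqref{eq-cn}, then
\begin{align*}
1+Kc_n&=\frac{(1-\beta)(1-\beta Q^{n+1})}{(1-\beta Q)(1-\beta Q^n)}>0,\\
c_1+(1+K)c_n&=\frac{\beta(1-\beta)(1-Q^{n+1})}{(1+\beta)(1-\beta Q)(1-\beta Q^n)}.
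\end{align*}
By \eqref{eq-moebius} and induction, \eqref{eq-cn} holds for all $n$.

If $\beta=1$, put $\ell=d_1/2-1>0$, so that $K=-2/(1+\ell)$. If $c_n=n/(2n+2\ell)$, then
\[
1+Kc_n=\frac{\ell(n+1+\ell)}{(1+\ell)(n+\ell)}>0,\qquad
c_1+(1+K)c_n=\frac{\ell(n+1)}{2(1+\ell)(n+\ell)},
\]
and induction applies again.

The monic form of \eqref{eq-rec} has the coefficients $a_{n-1}c_n$. Comparing them with \eqref{eq-rogers} identifies the polynomials.
\end{proof}

\subsection{Complete positivity}

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
We begin with the Rogers case. For $0\le m\le n+1$ and $n\ge0$ put
\[
\omega_n^m=\frac{\beta}{(1+\beta)^2}\cdot\frac{(1-Q^{n+1-m})(1-\beta^2Q^{n+m})}{(1-\beta Q^n)(1-\beta Q^{n+1})}.
\]
Then $\omega_n^0=a_nc_{n+1}$, and $\omega_{m-1}^m=0$ for $m\ge1$. For $n\ge1$ consider the line
\begin{equation}\label{eq-theline}
(1-\beta Q^{n+1})\,Y-Q(1-\beta Q^{n-1})\,X=\frac{\beta(1-Q)(1+\beta Q^n)}{(1+\beta)^2}.
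\end{equation}
It contains $(\omega_{n-1}^m,\omega_n^m)$ for $0\le m\le n$, and it contains $(c_1c_n,c_1a_n)$. These two facts follow, respectively, from the identities
\begin{multline*}
(1-Q^{n+1-m})(1-\beta^2Q^{n+m})-Q(1-Q^{n-m})(1-\beta^2Q^{n+m-1})\\
=(1-Q)(1-\beta^2Q^{2n})
\end{multline*}
and
\[
(1-\beta Q^{n+1})(1-\beta^2Q^n)-\beta Q(1-\beta Q^{n-1})(1-Q^n)=(1-\beta Q)(1-\beta^2Q^{2n}).
\]
So \eqref{eq-theline} passes through the first two points of Lemma \ref{lem-line}. These are distinct: by \eqref{eq-aux}, their first coordinates differ by $c_na_n(1+Kc_{n-1})>0$. Hence \eqref{eq-theline} holds on $\cV_n$ with $X=RR^*$ and $Y=R^*R$.

Let $\cK_m=\cV_m\cap\ker R^*$ and $\eta\in\cK_m$. We claim that $R^*R$ acts on $R^{n-m}\eta$ as the scalar $\omega_n^m$ for all $n\ge m$. For $n=0$ this says that $R^*R=c_1$ on $\cV_0$. For $n\ge1$, the operator $RR^*$ acts on $R^{n-m}\eta$ as $\omega_{n-1}^m$; this is clear if $n=m$, and follows by induction otherwise. Then \eqref{eq-theline} gives the claim. Consequently
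\[
R^k\eta=p_k^m(J)\eta,\qquad\text{where }p_0^m=1,\quad p_1^m=x,\quad xp_k^m=p_{k+1}^m+\omega_{m+k-1}^mp_{k-1}^m.
\]

By \eqref{eq-rogers}, the $p_k^m$ are multiples of the Rogers polynomials with parameters $(\beta Q^m,Q)$ in the variable $x/x_0=\cos\theta$. In this variable $\mu$ is the normalized measure $w_\beta(\theta)\,{\rm d}\theta$. By \eqref{eq-weight}, the $p_k^m$ are therefore orthogonal for $W_m\mu$, where
\[
W_m(x)=\frac{w_{\beta Q^m}(\theta)}{w_\beta(\theta)}=\prod_{j=0}^{m-1}\Big((1+\beta Q^j)^2-Q^j(1+\beta)^2x^2\Big),
\]
and $\mu(W_m)>0$. The $j$-th factor is an affine function of $x^2$. It is positive at $x^2=0$, and at $x^2=1$ it equals $(1-Q^j)(1-\beta^2Q^j)\ge0$. Thus
\begin{equation}\label{eq-W}
W_m\ge0\quad\text{on all of }[-1,1].
\end{equation}

In the Gegenbauer case, divide \eqref{eq-theline} by $1-Q$ and let $Q\uparrow1$ with $\beta=Q^\ell$. The same argument then applies with
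\[
\omega_n^m=\frac{(n+1-m)(n+m+2\ell)}{4(n+\ell)(n+1+\ell)}
\]
and the line $(n+1+\ell)Y-(n-1+\ell)X=1/2$. The $p_k^m$ are now the Gegenbauer polynomials of index $\ell+m$. So $W_m=(1-x^2)^m$, and \eqref{eq-W} holds again.

In both cases, let $\eta\in\cK_m$ and $\eta'\in\cK_{m'}$. Since $R^*\eta'=0$, Lemma \ref{lem-F} gives
\[
\mu(p_k^mF_{\eta',\eta})=\langle\eta',R^k\eta\rangle=\delta_{k0}\langle\eta',\eta\rangle\qquad\text{for all }k.
\]
Hence $F_{\eta',\eta}=\langle\eta',\eta\rangle W_m/\mu(W_m)$. In particular it vanishes if $m\ne m'$.

The range of $R:\cV_{n-1}\to\cV_n$ is closed, because $RR^*$ has finite spectrum. So $\cV_n=\cK_n\oplus R\cV_{n-1}$. By induction, every $\zeta\in\cV$ is a finite sum $\sum_{m,k}p_k^m(J)\eta_{m,k}$ with $\eta_{m,k}\in\cK_m$. Lemma \ref{lem-F} now yields, for real $x$,
\[
F_{\zeta,\zeta}(x)=\sum_m\frac{W_m(x)}{\mu(W_m)}\,\Big\|\sum_kp_k^m(x)\,\eta_{m,k}\Big\|^2.
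\]
By \eqref{eq-W} this is non-negative on $[-1,1]$. So $\Sigma=[-1,1]$ by \eqref{eq-Sigma}.
\end{proof}

To find the parameters in examples, we use \eqref{eq-dc} and Lemma \ref{lem-qdim}. They show that \eqref{eq-cn} holds if and only if the quantum dimensions are
\begin{equation}\label{eq-dn}
d_n=\beta^{-n}\,\frac{1-\beta Q^n}{1-\beta}\,\frac{(\beta^2;Q)_n}{(Q;Q)_n}.
\end{equation}

\subsection{The quantum Euclidean sphere $S_q^{N-1}$}

Let $N\ge3$ and $0<q<1$. The algebra of the quantum Euclidean space \cite{frt} is a graded comodule *-algebra of $SO_q(N)$, generated by the vector representation. We normalize $q$ so that this representation has quantum dimension $1+[N-1]$. The algebra contains a central invariant element $r^2$ of degree two, and the algebra $B$ of $S_q^{N-1}$ is the quotient by $r^2-1$. Let $v$ be the generator of highest weight $\varepsilon_1$. We use two known facts.
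\begin{itemize}
\item The part of degree $n$ is $\bigoplus_jr^{2j}\mathcal{H}_{n-2j}$, where $\mathcal{H}_n$ is irreducible with highest weight $n\varepsilon_1$ and contains $v^n$, see \cite{ik}.
\item $B$ has a *-character $\chi$ with $\chi(v)\ne0$. In the presentation of \cite[Sections 2 and 3]{hl} it sends the last generator to $1$ and the others to $0$.
\end{itemize}

\begin{proposition}
$S_q^{N-1}$ is a quantum sphere with $(\beta,Q)=(q^{N-2},q^2)$.
\end{proposition}

\begin{proof}
Let $B_n$ be the image of $\mathcal{H}_n$ in $B$. It is non-zero since $\chi(v^n)\ne0$, so $B=\bigoplus_nB_n$ with $B_n\cong\mathcal{H}_n$. The equivariant *-homomorphism $(\chi\otimes\id)\circ\alpha$ is non-zero on each $B_n$. Hence it embeds $B$ as a coideal *-subalgebra of $\mathscr{O}(SO_q(N))$, and $B$ is the core of an ergodic action.

The fusion rules of $SO_q(N)$ are those of $SO(N)$. So $B_n^*=B_n$, and $B_nB_1$ can only contain $B_{n-1}$, $B_n$ and $B_{n+1}$. It contains $v^{n+1}$, hence $B_{n+1}$. It does not contain $B_n$, because the parity of the degree survives in the quotient. Condition (S2) holds because three traceless symmetric tensors can be fully contracted in at most one way. Finally, Weyl's formula gives
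\[
d_n=\frac{[n+(N-2)/2]}{[(N-2)/2]}\prod_{k=1}^n\frac{[N-3+k]}{[k]}.
\]
This gives (S3), and it equals \eqref{eq-dn} for the stated parameters.
\end{proof}

\begin{remark}
This coideal is not expected. By Takesaki's theorem, an expected coideal is invariant under the modular group of the Haar state. This would make $\chi|_{B_1}$ an eigenvector of the Woronowicz matrix of the vector representation. But $\chi$ is non-zero on both $v$ and $v^*$, which belong to the different eigenvalues $q^{\pm(N-2)}$.
\end{remark}

\subsection{The classical, free and half-liberated spheres}

These spaces have rank one, with $B_n$ the space called $D_n$ in \cite[Section 7]{dfw}, and they satisfy (S1). Let $N\ge3$. The classical sphere $S^{N-1}$ is a quantum sphere in the Gegenbauer case, with $\ell=(N-2)/2$.

For the free sphere $S_+^{N-1}$, the comodule $B_n$ is the $n$-th irreducible representation of $O_N^+$. The fusion rules are those of $SU(2)$ \cite{banica}, so (S2) holds. We have $d_n=[n+1]$ with $q+q^{-1}=N$ and $0<q<1$. This is \eqref{eq-dn} for
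\[
(\beta,Q)=(q,-q).
\]
So the polynomials that are described by a recurrence in \cite[Section 7.3]{dfw} are Rogers polynomials with negative base. Their measure of orthogonality was computed in \cite{bcz}.

For the half-liberated sphere, the recurrence in \cite[Section 7.2]{dfw} gives $c_1=1/N$, $c_2=1/(N+1)$ and $c_3=2/(N+2)$. The free sphere has the same $c_1$ and $c_2$, but $c_3=(N-1)/(N^2-2)$. So (S2) cannot be omitted from Theorem \ref{thm-main}(a). However, here and for the three circles with $N=2$, the support of $\mu$ is $[-1,1]$. By Remark \ref{rem-supp}, parts (b) and (c) still hold for these spaces. We do not know whether (S2) is needed for (b) in general.

\subsection{Free orthogonal quantum groups}

Let $O_F^+$ be a free orthogonal quantum group whose fundamental representation has quantum dimension $q+q^{-1}$, with $0<q<1$. Left and right translation make it a homogeneous space of $(O_F^+)^{\rm op}\times O_F^+$. The $B_n$ are the spaces of coefficients of the irreducible representations. By the fusion rules this is a quantum sphere with $d_n=[n+1]^2$, so $\beta=Q=q^2$. The invariant maps are the central multipliers, and Theorem \ref{thm-main} gives a new proof of the classifications in \cite{dfy,cfk}.

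\subsection{Spectral dimensions}

Following \cite{dfw}, we call the generator with $(b,\nu)=(1,0)$ the \emph{Laplace operator}, up to normalization. It has the largest eigenvalues in the following sense.

\begin{proposition}\label{prop-growth}
On a quantum sphere, the generator associated with $(b,\nu)$ satisfies
\[
|\lambda_n|\le|\lambda_1|\,\phi_n'(1),\qquad\lim_{n\to\infty}\frac{|\lambda_n|}{\phi_n'(1)}=b.
\]
In the Rogers case $\phi_n'(1)\sim\frac{1+\beta}{1-\beta}\,n$. In the Gegenbauer case $\phi_n'(1)=\frac{n(n+2\ell)}{2\ell+1}$.
\end{proposition}

\begin{proof}
Multiply \eqref{eq-rec} by $d_n$ and sum, using \eqref{eq-orth}. This gives
\[
d_ka_k(\phi_k-\phi_{k+1})=(1-x)\sum_{j\le k}d_j\phi_j,
\]
and therefore
\[
\frac{1-\phi_n(x)}{1-x}=\sum_{k<n}\frac1{d_ka_k}\sum_{j\le k}d_j\phi_j(x).
\]
Since $|\phi_j|\le1=\phi_j(1)$ on $[-1,1]$, this quotient lies between $0$ and $\phi_n'(1)$. The inequality follows, because $|\lambda_1|=b+\nu([-1,1))$.

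The increments $\delta_k=\phi_{k+1}'(1)-\phi_k'(1)$ satisfy $\delta_0=1$ and $a_k\delta_k=1+c_k\delta_{k-1}$. In the Rogers case $1/a_k\to1+\beta$ and $c_k/a_k\to\beta<1$, so $\delta_k\to(1+\beta)/(1-\beta)$. In the Gegenbauer case $\delta_k=(2k+2\ell+1)/(2\ell+1)$. In both cases $\phi_n'(1)\to\infty$, and the limit follows by dominated convergence.
\end{proof}

In particular, the natural $q$-analogues $-[n][n+N-2]$ of the classical eigenvalues do not define a Markov generator on $S_q^{N-1}$. For the free sphere we obtain
\[
\phi_n'(1)\sim n\sqrt{\frac{N+2}{N-2}},
\]
which sharpens the bounds $n\le\phi_n'(1)\le\frac{N+2}{N-2}\,n$ of \cite[Section 7.3]{dfw}.

As in \cite{dfw}, the \emph{spectral dimension} $d_L$ of a generator is the infimum of all $d>0$ for which $\sum_{n\ge1}\dim B_n\,|\lambda_n|^{-d/2}$ is finite, and $d_L=\infty$ if there is no such $d$.

\begin{corollary}
Let $N\ge3$. The set of spectral dimensions of invariant generators is
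\[
\left\{\begin{array}{ll}
{[N-1,\infty]}&\text{for }S^{N-1},\\
{[2(N-1),\infty]}&\text{for }S_q^{N-1},\ 0<q<1,\\
\{\infty\}&\text{for }S_+^{N-1}.
\end{array}\right.
\]
The smallest value is attained whenever $b>0$.
\end{corollary}

\begin{proof}
In the first two cases $\dim B_n$ is of order $n^{N-2}$. In the third it grows exponentially. Proposition \ref{prop-growth} gives the lower bounds, with equality when $b>0$.

For $0<s<1$, the function $\lambda\mapsto e^{-t\lambda^s}$ is the Laplace transform of a probability measure on $[0,\infty)$. So if $L$ is the Laplace operator, then $-(-L)^s$ generates a semigroup of averages of Markov operators. Its spectral dimension is $d_L/s$. The generator $E_0-\id$ gives the value $\infty$.
\end{proof}

\end{document}
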